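\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\title{Crux and subdivisions under optimal degree and space constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of average degree $d$, and let $c$ be its $\alpha$-crux size, the least order of a subgraph of average degree at least $\alpha d$. Im, Kim, Kim and Liu found in $G$ a clique subdivision of order $\min\{d,\sqrt{c/\log c}\}$ up to a power of $\log\log c$, and Yang and Yang reduced this loss to a constant for very small $\alpha$. We prove that, for $\alpha\le 1/5$, the graph $G$ contains a subdivision of \emph{every} graph with maximum degree at most $(1-\alpha-\eps)d$ and at most $\beta(\eps)\,c/\log(2+c/d)$ vertices and edges. The coefficient $1-\alpha$ is best possible, and the second bound has the right order for all $c\ge d$. For $1/5<\alpha<1$ the same holds with the coefficient halved. Consequences include
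\begin{itemize}
\item the order $\min\{d,\sqrt{c/\log(2+c/d)}\}$ of the largest clique subdivision forced by $d$ and $c$, for every fixed $\alpha<1$;
\item a tight bound on the crux size of graphs with no $K_t$-subdivision;
\item a $K_{(1-o(1))d}$-subdivision in every $C_{2k}$-free graph, for each fixed $k\ge3$.
\end{itemize}
\end{abstract}

\section{Introduction}

An \emph{$H$-subdivision} in a graph $G$ consists of distinct branch vertices, one for each vertex of $H$, and internally disjoint paths joining them according to the edges of $H$. Mader~\cite{Mader} showed in 1967 that large average degree forces a subdivision of any given graph. Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS} proved that average degree $d$ forces a $K_{\Omega(\sqrt d)}$-subdivision, and $K_{d,d}$ shows that this order is correct.

Two things can prevent an $H$-subdivision. There is a degree constraint, since branch vertices need enough neighbours, and a space constraint, since the paths need enough vertices. We determine both constraints in terms of the average degree and the crux of the host graph. All logarithms are to base $2$ unless another base is shown.

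\subsection{From clique subdivisions to arbitrary subdivisions}

The following measure of the available space was proposed by Liu and Montgomery~\cite{LM} and named by Haslegrave, Hu, Kim, Liu, Luan and Wang~\cite{HHKLLW}. Here $d(G)$ is the average degree of $G$.

\begin{defn}[Crux]
For $0<\alpha<1$, the \emph{$\alpha$-crux size} $c_\alpha(G)$ is the least order of a subgraph $G'\subseteq G$ with $d(G')\ge\alpha d(G)$. We put $c(G)=c_{1/100}(G)$.
\end{defn}

Liu and Montgomery suggested that every graph $G$ has a $K_{\Omega(t)}$-subdivision, where $t=\min\{d(G),\sqrt{c(G)/\log c(G)}\}$. The main theorem of Im, Kim, Kim and Liu~\cite{IKKL} gives order $\Omega(t/(\log\log t)^6)$. The best previous bound that we know of is due to Yang and Yang~\cite{YY}, who removed the factor $(\log\log t)^6$, with $c(G)$ replaced by $c_\alpha(G)$ for $\alpha\le1/90000$. Note that $c_\alpha(G)$ is non-decreasing in $\alpha$.

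To state our result, let
\[
\kappa_\alpha=\begin{cases}1-\alpha&\text{if }0<\alpha\le1/5,\\ (1-\alpha)/2&\text{if }1/5<\alpha<1.\end{cases}
\]

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $\beta>0$ such that the following holds for all $\alpha\in(0,1)$. Let $G$ be a graph with $d(G)=d>0$ and $c_\alpha(G)=c$. Then $G$ contains a subdivision of every graph $H$ with
\[
\Delta(H)\le(\kappa_\alpha-\eps)d\qquad\text{and}\qquad |H|+e(H)\le\frac{\beta c}{\log(2+c/d)}.
\]
In particular, $G$ contains a $K_t$-subdivision whenever
\begin{equation}\label{eq:clique}
t\le\min\Big\{(\kappa_\alpha-\eps)d,\ \sqrt{\frac{\beta c}{\log(2+c/d)}}\Big\}.
\end{equation}
\end{theorem}

This strengthens the theorems of~\cite{IKKL,YY} in four ways.
\begin{itemize}
\item The term $\log c$ becomes $\log(2+c/d)$. For cliques this gains an unbounded factor when $c=d^{1+o(1)}$, and the resulting order is correct for all $c\ge d$. As $c>\alpha d$, the bound~\eqref{eq:clique} also contains the theorem of~\cite{BT,KS}, which our proof does not use.
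\item The unspecified constant in front of $d$ becomes explicit. For $\alpha\le1/5$ it is optimal for general $H$; for $c(G)$ it is $0.99-\eps$.
\item The graph $H$ is arbitrary. Thus the theorem keeps improving when $c$ grows beyond $d^2\log d$, where the clique bound is already linear in $d$.
\item Every $\alpha<1$ is allowed, including the value $1/100$ in the original conjecture.
\end{itemize}

There are related results for minors. Krivelevich and Nenadov (see~\cite{Kriv}) and Chuzhoy and Nimavat~\cite{CN} showed that an $n$-vertex graph with constant expansion contains every graph with at most $\beta n/\log n$ vertices and edges as a minor, for a suitable $\beta>0$. This yields subdivisions when $\Delta(H)\le3$. Wang and Yang~\cite{WY} recently found minors of average degree $\Omega(\sqrt{dc})$.

Several of our tools come from earlier work. We pass to an expander by the extremal argument of Koml\'os and Szemer\'edi~\cite{KS}. Tuning it to the scale of the crux, so that extra vertices pay for weaker expansion, is an idea used in~\cite{IKKL} and, in a form close to ours, in~\cite{WY}. We find large balls by repeatedly halving a set of roots, as in~\cite{Mont} and~\cite[Section~4.1]{IKKL}. We choose the final paths by a theorem of Haxell~\cite{Haxell}; a hypergraph matching theorem is used for this purpose by Buci\'c and Montgomery~\cite{BM}, among others. The main additional ingredients are Lemmas~\ref{lem:degree} and~\ref{lem:pads}, which replace the units and webs of~\cite{LM,IKKL,YY}, and the amortised argument that combines them.

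\subsection{Optimality of the two constraints}

The coefficient $1-\alpha$ cannot be increased, however large the crux is.

\begin{prop}\label{prop:degree}
Let $\alpha\in(0,1)$ and let $k$ be a sufficiently large integer. There is a graph $H$ with $\Delta(H)\le(1-\alpha)(k-1)+6$ for which there exist graphs $G$ with $k-1\le d(G)\le k$, with $c_\alpha(G)$ arbitrarily large, and with no $H$-subdivision.
\end{prop}
\begin{proof}
Let $s=\lfloor\alpha(k-1)/2\rfloor-1$ and $r=k-2s$, and let $H$ consist of $s+1$ disjoint copies of $K_{1,r+1}$. Take a large $r$-regular graph $R$ of girth at least $g$, and obtain $G$ by adding $s$ independent vertices joined to all of $R$. Then $d(G)=k|R|/(|R|+s)\in[k-1,k]$. A subgraph on fewer than $g$ vertices meets $R$ in a forest, so has average degree less than $2s+2\le\alpha d(G)$. Hence $c_\alpha(G)\ge g$. Some component of an $H$-subdivision would lie in $R$, which has no vertex of degree $r+1$.
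\end{proof}

For the space constraint we use the blow-up construction of Liu and Montgomery~\cite{LM}, with its two parameters varying independently. The argument for (i) is theirs.

\begin{prop}\label{prop:space}
For each $\alpha\in(0,1)$ there is $K$ such that, for all $1\le d_0\le c_0$, there is a regular graph $G$ with $d=d(G)\in[d_0,Kd_0]$ and $c=c_\alpha(G)\in[c_0,Kc_0]$ which contains
\begin{enumerate}[label=\textup{(\roman*)}]
\item no $K_t$-subdivision with $t>\min\{d+1,K\sqrt{c/\log(2+c/d)}\}$;
\item no $H$-subdivision, for some $H$ with $\Delta(H)\le3$ and $|H|+e(H)\le Kc/\log(2+c/d)$.
\end{enumerate}
\end{prop}
\begin{proof}
Implicit constants depend only on $\alpha$. Fix a large even $r$, and then a large $N_0$. Let $b=\lceil d_0\rceil$ and $N=\lceil N_0c_0/d_0\rceil$. By Friedman's theorem~\cite{Friedman}, there is an $r$-regular graph $R$ on $N$ vertices with second largest eigenvalue at most $2\sqrt{r-1}+1\le\alpha r/2$. Obtain $G$ by replacing each vertex of $R$ by an independent class of $b$ vertices, and each edge by a complete bipartite graph. Then $G$ has order $n=bN$, degree $d=rb$ and second largest eigenvalue at most $\lambda=\alpha d/2$. The standard spectral estimate
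\begin{equation}\label{eq:mixing}
d(G[X])\le d|X|/n+\lambda
\end{equation}
gives $\alpha n/2\le c\le n$.

Let $j=\lfloor\frac1{10}\log_rN\rfloor=\Theta(\log(2+c/d))$. Call two classes, or vertices in them, \emph{close} if their distance in $R$ is at most $j$. Each class is close to at most $rN^{1/10}$ classes. A path whose ends are not close has at least $j$ internal vertices.

For (i), consider a $K_t$-subdivision. Clearly $t\le d+1$. If a class contains $y$ branch vertices, then $\binom y2\le d$, so $y\le3\sqrt d$. Thus either $t\le6rN^{1/10}\sqrt d$, or at least $t^2/4$ pairs of branch vertices are not close and $t^2j/4\le n$. In both cases $t=O(\sqrt{n/j})$.

For (ii), let $q=\lceil6n/j\rceil$, and take independent uniformly random permutations $\pi_1,\pi_2,\pi_3$ of $[q]$. Let $H$ have vertices $x_i,y_i$ and edges $x_iy_{\pi_s(i)}$, for $i\in[q]$ and $s\in[3]$. Fix an assignment of $V(H)$ to the classes with at most $b$ vertices in each. Since $q!/(q-h)!\ge(q/3)^h$ for $h\le q$, any $h$ given pairs $(s,i)$ all give edges with close ends with probability at most $(3brN^{1/10}/q)^h\le(rjN^{-9/10})^h$. So the probability that some assignment has at least $5q/2$ such pairs is at most
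\[
N^{2q}\,8^q\,(rjN^{-9/10})^{5q/2}<1.
\]
For some $H$, therefore, every assignment leaves more than $q/6$ edges whose ends are not close. A subdivision of this $H$ would need more than $qj/6\ge n$ vertices.
\end{proof}

\subsection{Graphs without a large clique subdivision}

It is shown in~\cite{IKKL} that $c(G)=O(d)$ if the largest clique subdivision in $G$ has order $O(\sqrt d)$. We obtain a quantitative version, whose order is tight by Proposition~\ref{prop:space}.

\begin{cor}
If $G$ has average degree $d>0$ and no $K_t$-subdivision, where $t\le d/2$, then $c(G)=O\big(t^2\log(2+t^2/d)\big)$.
\end{cor}
\begin{proof}
Put $y=c(G)/d$ and $z=t^2/d$. By~\eqref{eq:clique} we have $y/\log(2+y)=O(z)$, and hence $y=O(z\log(2+z))$.
\end{proof}

\subsection{Graphs with a forbidden bipartite subgraph}

Balogh, Liu and Sharifzadeh~\cite{BLS} found a $K_{\Omega(d)}$-subdivision in $C_{2k}$-free graphs for $k\ge3$. Taking $\alpha$ small in Theorem~\ref{thm:main} gives the coefficient $1-o(1)$, which is best possible by regular graphs of large girth.

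\begin{cor}\label{cor:free}
Suppose that $\mathrm{ex}(n,F)=O(n^{1+\tau})$ with $0<\tau<1$, and let $\eps\in(0,1)$. There is $\beta>0$ such that every $F$-free graph $G$ of average degree $d\ge2$ contains a subdivision of every $H$ with $\Delta(H)\le(1-\eps)d$ and $|H|+e(H)\le\beta d^{1/\tau}/\log d$. If $\tau<1/2$, and in particular if $F=C_{2k}$ with $k\ge3$, then $G$ contains a $K_{(1-o(1))d}$-subdivision.
\end{cor}
\begin{proof}
Let $\alpha=\eps/5$. An $F$-free graph of average degree at least $\alpha d$ has $\Omega_{F,\eps}(d^{1/\tau})$ vertices, and $x/\log(2+x/d)$ increases with $x$. Apply Theorem~\ref{thm:main} with $\eps/2$. For $C_{2k}$ we may take $\tau=1/k$ by~\cite{BS}.
\end{proof}

\medskip
\noindent\textbf{Organisation.} Section~\ref{sec:exp} fixes the parameters and the expander in which we work. Section~\ref{sec:steps} states two main lemmas and deduces Theorem~\ref{thm:main}. Section~\ref{sec:tech} contains three tools, which are used in Sections~\ref{sec:space} and~\ref{sec:degree} to prove the main lemmas. Section~\ref{sec:end} lists what remains open.

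\section{Expanders at the scale of the crux}\label{sec:exp}

For a vertex set $X$, let $N(X)$ be its external neighbourhood and let $N[X]=X\cup N(X)$. We write $e(X)$ for the number of edges inside $X$, and $e^*(X)$ for the number with at least one end in $X$. For disjoint sets, $e(X,Y)$ counts the edges between them. The ball $B^r_G(X)$ consists of the vertices at distance at most $r$ from $X$ in $G$. Subscripts indicate the graph when necessary.

From now on we fix $\eps,\alpha,d,c$ and $H$ as in Theorem~\ref{thm:main}, and call the given host graph $G_0$. Put
\[
\eta=\frac{\eps}{100},\qquad\rho_0=\frac{\eta}{1000},\qquad\beta=\rho_0^{60},\qquad m=\frac{\beta c}{\log(2+c/d)}.
\]
Since $|H|\le m\le|G_0|$, we may assume that $H$ has an edge. Then $\kappa_\alpha>\eps$, and so $\alpha<1-\eps$. Attach a pendant edge to each isolated vertex of $H$. It now suffices to embed a graph $H$ without isolated vertices for which $1\le e(H)\le m$ and $\Delta(H)\le(\kappa_\alpha-\eps)d$. Let
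\[
D=\big\lfloor(1+\eta)\min\{m,(\kappa_\alpha-\eps/2)d\}\big\rfloor .
\]
Then $D\ge\min\{m/2,\eps d/4\}$, and
\begin{equation}\label{eq:D}
\lfloor(1+\eta)\Delta(H)\rfloor\le D\le2m\le2\beta c,\qquad(1+\eta)D\le(\kappa_\alpha-40\eta)d.
\end{equation}
For $x>0$, let $\psi(x)=\min\{1,(c/x)^{1/50}\}$.

\begin{lemma}\label{lem:exist}
There is an induced subgraph $G\subseteq G_0$ with $n\ge c$ vertices and $\gamma n$ edges, where $\gamma\ge(1-\eta)d/2$, such that the following hold for all nonempty $X\subseteq V(G)$.
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} $e(X)\le\gamma|X|\le e^*(X)$.
\item\label{A2} If $|X|\le3n/4$, then $e(X)\le(1-\rho_0\psi(|X|))\gamma|X|$.
\item\label{A3} If $|X|<c$, then $e(X)\le\alpha d|X|/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a nonempty induced subgraph $G$ maximising $d(G)/(1-\eta\psi(|G|))$. Comparison with $G_0$ gives $2\gamma\ge(1-\eta)d>\alpha d$, so $n\ge c$. By maximality,
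\[
\frac{e(X)}{\gamma|X|}\le\frac{1-\eta\psi(|X|)}{1-\eta\psi(n)}\le1-\eta\big(\psi(|X|)-\psi(n)\big)\le1.
\]
As $e^*(X)=\gamma n-e(V(G)\setminus X)$, this proves \ref{A1}. If $c\le|X|\le3n/4$, then $\psi(n)\le(3/4)^{1/50}\psi(|X|)\le\frac{199}{200}\psi(|X|)$, which gives \ref{A2}. Property \ref{A3} holds by the definition of $c$, and it implies \ref{A2} for $|X|<c$ because $\alpha<1-\eps$.
\end{proof}

We fix this graph $G$ and write $V=V(G)$. Note that $(1+\eta)D\le2\gamma$. The remaining parameters are
\[
\rho=\rho_0\psi(n),\qquad\ell=\lceil\rho^{-3}\log(n/D)\rceil,\qquad L=\ell/\rho,\qquad p=\lceil\rho^{-5}\ell\rceil,\qquad k=\lceil\rho^{-2}m\rceil.
\]
We often use $\rho\le\rho_0=\eta/1000\le10^{-5}$ without comment.

Although $\rho$ may be very small, $n$ is then correspondingly large. Indeed, the lower bound on $D$ and the inequality $\log x\le2\sqrt x$ give
\[
m\log\frac cD\le\max\Big\{m\log\frac{2c}m,\ m\log\frac{4c}{\eps d}\Big\}\le\max\Big\{3\sqrt\beta,\ \beta\log\frac8\eps\Big\}c\le\frac{\rho_0^{25}c}3.
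\]
Also $\log(n/D)\le3\sqrt{n/c}\,\log(c/D)$, since $n\ge c\ge2D$. Hence $m\log(n/D)\le\rho_0^{25}\sqrt{cn}=\rho^{25}n$, and so
\begin{equation}\label{eq:room}
m\ell\le2\rho^{22}n\qquad\text{and}\qquad kp\le\rho^{14}n.
\end{equation}

\begin{lemma}\label{lem:expand}
Let $X\subseteq V$ with $1\le|X|\le2n/3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $|N(X)|\ge\rho|X|$.
\item If $|Y|\le\rho|X|/2$, then some vertex of $X$ has at least $\rho\gamma/2$ neighbours outside $X\cup Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|Y|\le\rho|X|$, then $|X\cup Y|\le3n/4$. By \ref{A1} and \ref{A2}, at least $\gamma|X|-(1-\rho)\gamma(|X|+|Y|)$ edges join $X$ to $V\setminus(X\cup Y)$. This number is positive, which proves (i). It is at least $\rho\gamma|X|/2$ when $|Y|\le\rho|X|/2$, which proves (ii).
\end{proof}

\section{The main steps}\label{sec:steps}

Let $Z$ be the set of vertices of $G$ with degree greater than $2\gamma\rho^{-8}$, so that $|Z|\le\rho^8n$. Vertices of $Z$ will be used only as branch vertices.

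For a set $T$ and a vertex $v\notin T$, an \emph{$s$-fan from $v$ to $T$} is a family of $s$ paths from $v$ to $T$, any two of which share only $v$. Our first main lemma deals with the degree constraint.

\begin{lemma}\label{lem:degree}
Let $W\subseteq V$ satisfy $|W|\le\rho^{11}n$ and $|W\cap Z|\le\rho_0^3c$. Then there are a set $U\subseteq V\setminus(W\cup Z)$ with $|U|\ge n/2$ and a vertex $v\in V\setminus W$ with the following property. For every $T\subseteq U\setminus\{v\}$ with $|T|\ge8D/\rho$ and every integer $1\le s\le D$, the graph $G[U\cup\{v\}]$ contains an $s$-fan from $v$ to $T$ of total length at most $s\ell$.
\end{lemma}

The second deals with the space constraint. It provides small connected sets that are hard to separate from the bulk of the graph.

\begin{defn}[Pads]
A \emph{family of pads} is a family $\cP$ of disjoint $p$-subsets of $V\setminus Z$, each inducing a connected graph. Let $S$ be its union and let $W\subseteq V$. A pad $P\in\cP$ is \emph{$W$-open} if more than $n/2$ vertices outside $S$ can be reached from $P$ by paths of length at most $2\ell$ whose vertices, except the first, avoid $S\cup Z\cup W$. Otherwise $P$ is \emph{$W$-blocked}. We write $\cB(W)$ for the set of $W$-blocked pads.
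\end{defn}

Observe that $W\subseteq W'$ implies $\cB(W)\subseteq\cB(W')$.

\begin{lemma}\label{lem:pads}
There is a family of $k$ pads such that $|\cB(W)|\le|W|/L$ for every $W\subseteq V$.
\end{lemma}

We shall join each branch vertex to slightly more pads than it needs. A path to a pad uses $O(\ell)$ vertices on average, while blocking a pad takes $L=\ell/\rho$ vertices. So few pads are lost, and we can afford to replace any branch vertex that loses too many. The surviving pads are then joined in pairs, using the following theorem.

\begin{theorem}[Haxell~\cite{Haxell}]\label{thm:haxell}
Let $(\cF_i)_{i\in I_0}$ be finitely many finite families of nonempty sets of size at most $r$. Suppose that, for every nonempty $I\subseteq I_0$, no set of size at most $(2r-1)(|I|-1)$ meets all members of $\bigcup_{i\in I}\cF_i$. Then there are pairwise disjoint sets $F_i\in\cF_i$, $i\in I_0$.
\end{theorem}

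\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix the pads given by Lemma~\ref{lem:pads}, let $S$ be their union, and put
\[
\Phi(W)=L|\cB(W)|-2|W|.
\]
Then $\Phi(W)\le-|W|$ for all $W$, and $\Phi(\varnothing)=0$.

For $x\in V(H)$, a \emph{spider with label $x$} is a $\lfloor(1+\eta)\deg_H(x)\rfloor$-fan from a \emph{centre} $v\notin S$ to $S$. We require each of its paths, called \emph{legs}, to meet $S$ only in its last vertex and to avoid $Z\setminus\{v\}$. Given $W\subseteq V$, the spider is \emph{alive} if at least $\deg_H(x)$ of its legs end in $W$-open pads, and \emph{dead} otherwise.

Consider a collection of vertex-disjoint spiders, with $J$ legs in total and with vertex set $Q$, together with a set $W\supseteq Q$, satisfying the following.
\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} No two legs end in the same pad, and $|Q|\le4\ell J$.
\item\label{B2} $\Phi(W)\ge-2|Q|$, and $\Phi(W')\le\Phi(W)$ for all $W'\supseteq W$.
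\item\label{B3} No two alive spiders have the same label.
\end{enumerate}
The empty collection with $W=\varnothing$ is an example. Choose one with $J$ as large as possible.

\begin{claim}\label{cl:J}
$J\le8m$.
\end{claim}
\begin{poc}
By \ref{B2} we have $|W|\le-\Phi(W)\le2|Q|$, so $|\cB(W)|\le2|Q|/L\le8\rho J$. A dead spider with label $x$ has at most $2\deg_H(x)$ legs, and more than $\eta\deg_H(x)$ of them end in blocked pads. Thus the dead spiders have at most $16\rho J/\eta\le J/2$ legs in total. By \ref{B3}, the alive spiders have at most $4e(H)\le4m$ legs.
\end{poc}

\begin{claim}\label{cl:alive}
Every $x\in V(H)$ is the label of an alive spider.
\end{claim}
\begin{poc}
Suppose that $x$ is not. By Claim~\ref{cl:J} and~\eqref{eq:room}, we have $|S\cup Q|\le kp+32\ell m\le\rho^{11}n$. Every vertex of $(S\cup Q)\cap Z$ is a centre, so there are at most $J\le\rho_0^3c$ of them. Apply Lemma~\ref{lem:degree} to $S\cup Q$ to obtain $U$ and $v$.

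Let $t=\lceil8D/\rho\rceil+1\le20m/\rho$. We find $t$ disjoint paths of length at most $2\ell$, called \emph{tails}, starting in distinct pads that meet no leg. Each tail will avoid $S\cup Z\cup Q$ after its first vertex, and will meet $U$ exactly in its last vertex. Suppose fewer than $t$ tails have been chosen, and let $Q'$ be the set of their vertices outside $S$. The number of pads that meet a leg, meet a tail or are $(Q\cup Q')$-blocked is at most
\[
J+t+\frac{4\ell J+2\ell t}{L}\le2(J+t)<k.
\]
Take any other pad. It is $(Q\cup Q')$-open and $|U|\ge n/2$, so one of the paths witnessing this reaches $U$. Stopping at its first vertex in $U$ gives a new tail.

Discard the tail containing $v$, if there is one, and let $T$ be the set of last vertices of the remaining tails. Put $s=\lfloor(1+\eta)\deg_H(x)\rfloor\le D$. Take an $s$-fan from $v$ to $T$ in $G[U\cup\{v\}]$ of total length at most $s\ell$, and extend each of its paths along the tail at its end. This gives a spider with label $x$, whose vertex set $Q_x$ is disjoint from $Q$ and has size at most $1+3s\ell\le4s\ell$.

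Add this spider, and replace $W$ by a set maximising $\Phi$ among the supersets of $W\cup Q_x$. Then \ref{B1} holds. So does \ref{B2}, since $\Phi(W\cup Q_x)\ge\Phi(W)-2|Q_x|$. As $W$ has only grown, dead spiders remain dead, so \ref{B3} holds too. This contradicts the choice of $J$.
\end{poc}

For each edge $xy\in E(H)$, choose one leg of the alive spider with label $x$ and one of the alive spider with label $y$. By Claim~\ref{cl:alive}, we can do this so that all the chosen legs are distinct and end in $W$-open pads. Let $\cF_{xy}$ be the family of sets of at most $4\ell$ vertices in $V\setminus(S\cup W)$ that induce a connected graph and have a neighbour in each of the two pads chosen for $xy$.

Let $I\subseteq E(H)$ be nonempty and let $W'\subseteq V$ have size at most $8\ell|I|$. By \ref{B2},
\[
|\cB(W\cup W')\setminus\cB(W)|\le2|W'|/L\le16\rho|I|<|I|.
\]
So both pads of some $xy\in I$ are $(W\cup W')$-open. Each reaches more than $n/2$ vertices, so they reach a common vertex. The two paths to this vertex, without their first vertices, together form a member of $\cF_{xy}$ that avoids $W'$.

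Theorem~\ref{thm:haxell} with $r=4\ell$ now gives pairwise disjoint sets $F_{xy}\in\cF_{xy}$. The union of $F_{xy}$ with the two pads and the two legs chosen for $xy$ contains a path between the two centres, and contains no other centre. These unions are pairwise disjoint apart from centres, so the paths form an $H$-subdivision.
\end{proof}

\section{Technical lemmas}\label{sec:tech}

\subsection{Large balls}

For $W\subseteq V$, a vertex $v$ is \emph{$W$-good} if $v\notin W$ and $|B^\ell_{G-W}(v)|>n/2$. Otherwise it is \emph{$W$-bad}. In the next proof we use the degrees to reduce the number of roots before we start halving. This is why the radius involves $\log(n/D)$ rather than $\log n$.

\begin{lemma}\label{lem:good}
For every $W\subseteq V$, at most $\rho^{-3}|W|$ vertices are $W$-bad.
\end{lemma}
\begin{proof}
Suppose not. Then there are $b>(\rho^{-3}-1)|W|$ bad vertices outside $W$. Let $X$ consist of $\min\{b,\lfloor n/2\rfloor\}\ge b/3$ of them. Then $X\ne\varnothing$ and $|W|\le\rho^2|X|/8$.

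Start with $A=Y=\varnothing$. While $|Y|<\rho|X|/4$, Lemma~\ref{lem:expand}(ii) gives a vertex of $X$ with at least $\rho\gamma/2$ neighbours outside $X\cup Y\cup W$. Add this vertex to $A$, and add all these neighbours to $Y$. When the process stops, put $M=\max\{\rho|X|/4,\ \rho\gamma|A|/2\}$. Then
\[
|B^1_{G-W}(A)|\ge M,\qquad|W|\le\rho M/2,\qquad M\le\rho|X|/4+\rho\gamma/2\le n/4.
\]

By Lemma~\ref{lem:expand}(i), every $Y'\subseteq V\setminus W$ with $M\le|Y'|\le n/2$ satisfies $|N_{G-W}(Y')|\ge\rho|Y'|/2$. Let $r=\lceil2/\rho\rceil$. It follows that if a ball in $G-W$ has size at least $M$, then increasing its radius by $r$ either doubles its size or makes it larger than $n/2$. In both cases the new ball has size at least $2M$. If we then split its set of roots as evenly as possible into two parts, the ball around one part has size at least $M$.

After at most $\lceil\log|A|\rceil$ such rounds, we have a ball of size at least $M$ around a single vertex of $X$. After at most $\lceil\log(n/M)\rceil$ further increases of the radius by $r$, its size exceeds $n/2$. The final radius is at most
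\[
1+r\Big(2+\log\frac{|A|n}M\Big)\le1+r\Big(2+\log\frac{2n}{\rho\gamma}\Big)\le1+r\Big(2+\log\frac{4n}{\rho D}\Big)\le\ell.
\]
So a vertex of $X$ is $W$-good, a contradiction.
\end{proof}

\subsection{Short fans}

We need a version of Menger's theorem in which a surplus in every cut bounds the total length of the paths. It follows from the augmenting path method for flows.

\begin{lemma}\label{lem:fan}
Let $0<\mu\le1$, let $F$ be a graph on at most $n$ vertices, and let $v\in V(F)$ and $T\subseteq V(F)\setminus\{v\}$. Suppose that every $X$ with $v\in X\subseteq V(F)\setminus T$ satisfies
\begin{equation}\label{eq:surplus}
|N_F(X)|\ge D+\mu\min\{|X|+D,\ |F|-|X|\}.
\end{equation}
Then, for each integer $0\le s\le D$, there is an $s$-fan from $v$ to $T$ in $F$ of total length at most $s\big(2\mu^{-1}\log(n/D)+1\big)$.
\end{lemma}
\begin{proof}
Form a network with source $v^+$, a sink, and nodes $u^-,u^+$ for each vertex $u\ne v$. It has arcs $u^-u^+$ of capacity $1$. It also has arcs of infinite capacity from $w^+$ to $u^-$ whenever $wu\in E(F)$ and $u\ne v$, and from $u^+$ to the sink whenever $u\in T$.

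We use induction on $s$, the case $s=0$ being trivial. Given an $s$-fan with $s<D$, consider the corresponding flow. Let $X_i$ be the set of vertices $u$ such that $u^+$ is at distance at most $2i$ from $v^+$ in the residual network. For $u\ne v$, let $\pi(u)$ be the predecessor of $u$ on its path if $u$ lies in the fan, and let $\pi(u)=u$ otherwise. In both cases $u^-\pi(u)^+$ is a residual arc.

We claim that $\pi(u)\in X_{i+1}$ for all $u\in N_F[X_i]\setminus\{v\}$. If $u$ has a neighbour $w\in X_i$, use $w^+u^-\pi(u)^+$. If $u\in X_i$ lies in the fan, use $u^+u^-\pi(u)^+$. If $u\in X_i$ is not in the fan, then $\pi(u)=u\in X_i$. This proves the claim. The map $\pi$ sends exactly $s$ vertices to $v$, and is injective on the others. Therefore
\[
|X_{i+1}|\ge|X_i|+|N_F(X_i)|-s.
\]

As long as $X_i$ avoids $T$, condition~\eqref{eq:surplus} gives $|F|-|X_i|\ge D$, so the ratio $q_i=(|X_i|+D)/(|F|-|X_i|)$ lies between $D/n$ and $n/D$. If $X_{i+1}$ also avoids $T$, then~\eqref{eq:surplus} and the last display give $q_{i+1}\ge(1+\mu)q_i\ge2^\mu q_i$. Hence $X_i$ meets $T$ for some $i\le2\mu^{-1}\log(n/D)+1$.

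We thus have an augmenting path that uses at most $i$ arcs of the form $u^-u^+$. Augment by one unit, decompose the new flow into paths and cycles, and discard the cycles. This gives an $(s+1)$-fan whose total length exceeds the previous one by at most $i$.
\end{proof}

\subsection{Small cuts}

The coefficient $\kappa_\alpha$ comes from the next lemma. We write $w(X)=\sum_{x\in X}w(x)$ and $y^+=\max\{y,0\}$. All neighbourhoods, degrees and edge counts in the lemma refer to $F$.

\begin{lemma}\label{lem:cuts}
Let $F$ be a nonempty graph, let $a,g>0$, let $s$ be an integer, and let $w\colon V(F)\to(-\infty,a]$. Suppose the following hold.
\begin{enumerate}[label=\textup{\textbf{C\arabic*}}]
\item\label{C1} $e^*(X)\ge w(X)+g|X|$ for all $X\subseteq V(F)$.
\item\label{C2} Every vertex $v$ lies in a set $X_v$ such that $|N(X_v)|\le s$, and $e(Y)\le w(Y)$ for all $Y\subseteq N[X_v]$.
\end{enumerate}
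Then $s\ge g$. If $a\le3g/10$, then $s\ge2g$.
\end{lemma}
\begin{proof}
Taking $Y=\{v\}$ in \ref{C2} shows that $w\ge0$. For any $v$ we have
\[
g|X_v|\le e^*(X_v)-w(X_v)\le e^*(X_v)-e(X_v)\le s|X_v|,
\]
so $s\ge g$.

Now suppose $a\le3g/10$. From $w(X_v)+g|X_v|\le e(N[X_v])\le w(X_v)+as$ we get $|X_v|\le3s/10$. Thus $|N[X_v]|\le13s/10$, and in particular $\Delta(F)\le13s/10$.

At most $s$ neighbours of $v$ lie outside $X_v$, so we can choose $A_v\subseteq N(v)\cap X_v$ of size $(\deg v-s)^+$. If $A_v\ne\varnothing$, then $N(v)\setminus A_v$ has exactly $s$ elements, and so contains all but at most $3s/10$ vertices of $N[X_v]$. Each $x\in A_v$ has all its neighbours in $N[X_v]$. Counting the edges between $A_v$ and $N(v)\setminus A_v$, we obtain
\[
\sum_{x\in A_v}\Big(\deg x-\frac{3s}{10}\Big)\le e(N(v))\le w(N(v)).
\]
This also holds if $A_v=\varnothing$. Let $u(x)\le\deg x$ be the number of $v$ with $x\in A_v$, and let $\lambda_x=(\deg x)/s$. Summing over $v$ and using the bound on $\Delta(F)$ gives $\sum_xu(x)(\lambda_x-\frac3{10})\le\frac{13}{10}w(V(F))$. Since $\sum_xu(x)=\sum_v(\deg v-s)^+$, it follows that
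\[
\sum_v(\deg v-s)^+-2w(V(F))\le\sum_xu(x)\,\frac{19-20\lambda_x}{13}\le\sum_x(s-\deg x)^+.
\]
The last inequality holds term by term. This is clear if $\lambda_x\ge19/20$. Otherwise use $u(x)\le\lambda_xs$ and $\lambda(19-20\lambda)\le13(1-\lambda)$; the latter holds for all real $\lambda$, as $20\lambda^2-32\lambda+13$ has negative discriminant.

Rearranging gives $2e(F)-s|F|\le2w(V(F))$. Together with \ref{C1} for $X=V(F)$, this yields $s\ge2g$.
\end{proof}

\section{The space constraint: building pads}\label{sec:space}

In this section we prove Lemma~\ref{lem:pads}. We take far more pads than we need, remove those that can be blocked cheaply, and show that enough remain.

Let $k_0=\lfloor\rho^4n/p\rfloor$. By~\eqref{eq:room}, we have $\rho^4n/2\le k_0p\le\rho^4n$. Lemma~\ref{lem:good} shows that deleting at most $2\rho^4n$ vertices from $G$ leaves a component with more than $n/2\ge p$ vertices. So we can greedily choose a family $\cP_0$ of $k_0$ pads. Let $S_0$ be its union, and let $\cB_0(W)$ be the set of pads that are $W$-blocked with respect to $\cP_0$.

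Choose $W_0\subseteq V$ maximising $L|\cB_0(W_0)|-|W_0|$, and let $\cP_1=\cP_0\setminus\cB_0(W_0)$. Comparison with the empty set gives $|W_0|\le Lk_0\le\rho^4pk_0\le\rho^8n$.

\begin{claim}
$|\cP_1|\ge k$.
\end{claim}
\begin{poc}
Suppose not, and put
\[
W_1=Z\cup W_0\cup\bigcup_{P\in\cP_1}P\qquad\text{and}\qquad W_2=Z\cup W_0\cup S_0.
\]
Then $|W_1|\le3\rho^8n$ by~\eqref{eq:room}, and $|W_2|\le2\rho^4n$. By Lemma~\ref{lem:good}, at most $3\rho^5n<|S_0|$ vertices are $W_1$-bad, so some $u\in S_0$ is $W_1$-good. By the same lemma, fewer than $n/2$ vertices are $W_2$-bad. Hence $G-W_1$ contains a path of length at most $\ell$ from $u$ to a $W_2$-good vertex $y$.

The last vertex of this path in $S_0$ belongs to a pad $P$, and $P\notin\cP_1$ because the path avoids $W_1$. The rest of the path avoids $W_2$. From $y$ we can reach more than $n/2$ vertices in at most $\ell$ further steps within $G-W_2$. So $P$ is $W_0$-open, contradicting $P\notin\cP_1$.
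\end{poc}

Let $\cP$ consist of any $k$ pads of $\cP_1$, and let $W\subseteq V$. A pad that is $W$-blocked with respect to $\cP$ is also $(W\cup W_0)$-blocked with respect to $\cP_0$, and it does not belong to $\cB_0(W_0)$. By the choice of $W_0$, the number of such pads is at most
\[
|\cB_0(W\cup W_0)|-|\cB_0(W_0)|\le|W|/L.
\]
This proves Lemma~\ref{lem:pads}.\qed

\section{The degree constraint: finding a branch vertex}\label{sec:degree}

In this section we prove Lemma~\ref{lem:degree}. Let $W$ be as in that lemma. Put $D'=(1+\eta)D$, so that $D'\le\min\{2\gamma,\rho_0^2c\}$.

We first restore expansion in the usual way, by deleting a largest non-expanding set. Let $R=W\cup Z$, so $|R|\le2\rho^8n$. Let $B\subseteq V\setminus R$ be a largest set with $|B|\le2n/3$ and $|N(B)\setminus R|\le\rho|B|/2$. Lemma~\ref{lem:expand}(i) gives $|B|\le2|R|/\rho$. Thus $U=V\setminus(R\cup B)$ satisfies $|V\setminus U|\le5\rho^7n$. Moreover,
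\begin{equation}\label{eq:U}
|N(X)\cap U|\ge\rho|X|/2\qquad\text{for all }X\subseteq U\text{ with }|X|\le n/2,
\end{equation}
since a set violating this could be added to $B$.

\begin{claim}\label{cl:v}
There is $v\in V\setminus W$ such that $|N(X)\cap U|>D'$ whenever $v\in X\subseteq U\cup\{v\}$ and $|X|\le n/2$.
\end{claim}
\begin{poc}
Suppose instead that each $v\in V\setminus W$ lies in a set $X_v\subseteq U\cup\{v\}$ with $|X_v|\le n/2$ and $|N(X_v)\cap U|\le D'$. We construct a weighted graph to which Lemma~\ref{lem:cuts} applies.

\smallskip
\noindent\emph{Step 1: locating the edges.} By~\eqref{eq:U}, we have $|X_v\cap U|\le2D'/\rho$. So every $v\notin W$ has at most $3D'/\rho\le6\gamma/\rho$ neighbours in $U$. Using also \ref{A1} and the definition of $Z$, we get
\[
e(V\setminus U)\le5\rho^7\gamma n,\qquad e\big(U,V\setminus(U\cup W)\big)\le30\rho^6\gamma n,\qquad e(U,W\setminus Z)\le2\rho^3\gamma n.
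\]
Writing $C=W\cap Z$, we conclude that
\begin{equation}\label{eq:mass}
e(U)+e(U,C)\ge(1-3\rho^3)\gamma n.
\end{equation}

\smallskip
\noindent\emph{Step 2: turning the edges to $C$ into weights.} Let $a=(\alpha/2+\eta)d$. Let $A\subseteq U$ be a largest set with $|A|\le c/2$ and $e(A)+e(A,C)\ge a|A|$, and put $C'=A\cup C$. Then $|C'|<c$, so \ref{A3} gives $a|A|\le\alpha d(|A|+|C|)/2$. Hence $|A|\le|C|/(2\eta)$, and
\[
|C'|\le|C|/\eta\le\min\{\rho_0^2c,\ \rho^{10}n\}.
\]
For $X\subseteq U\setminus A$, let $f(X)=e(X)+e(X,C')$. By the choice of $A$,
\begin{equation}\label{eq:sparse}
f(X)\le a|X|\qquad\text{whenever }|X|\le c/4.
\end{equation}

Let $\gamma'=(1-\rho/2)\gamma$. By~\eqref{eq:mass} and \ref{A1}, we have $f(U\setminus A)\ge(1-3\rho^3)\gamma n-e(C')\ge\gamma'n$. We may therefore choose a minimal nonempty $U'\subseteq U\setminus A$ with $f(U')\ge\gamma'|U'|$. Let $F=G[U']$. By minimality, every $X\subseteq U'$ satisfies
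\begin{equation}\label{eq:dense}
e_F^*(X)+e(X,C')=f(U')-f(U'\setminus X)\ge\gamma'|X|.
\end{equation}
This is \ref{C1} with
\[
w(x)=a-e(\{x\},C')\qquad\text{and}\qquad g=\gamma'-a\ge(1-\alpha-4\eta)d/2>0.
\]

\smallskip
\noindent\emph{Step 3: the sets $X_v\cap U'$ are small.} Fix $v\in U'$ and let $X=X_v\cap U'$, so that $|N_F(X)|\le D'$. The set $Y=N_F[X]\cup C'$ has size at most $n/2+D'+|C'|\le3n/4$. By~\eqref{eq:dense} and \ref{A2},
\[
(1-\rho/2)\gamma|Y|-\gamma(D'+|C'|)\le\gamma'|X|\le e(Y)\le\big(1-\rho_0\psi(|Y|)\big)\gamma|Y|.
\]
Since $\rho\le\rho_0\psi(|Y|)$, we obtain $\rho_0|Y|\psi(|Y|)/2\le D'+|C'|\le2\rho_0^2c$. As $x\psi(x)\ge\min\{x,c\}$, this forces $|Y|\le4\rho_0c\le c/4$. Now~\eqref{eq:sparse} shows that $e_F(Y')\le w(Y')$ for all $Y'\subseteq N_F[X]$. Thus \ref{C2} holds with $s=\lfloor D'\rfloor$.

\smallskip
If $\alpha>1/5$, Lemma~\ref{lem:cuts} gives $D'\ge g\ge(\kappa_\alpha-2\eta)d$. If $\alpha\le1/5$, then
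\[
\frac ag\le\frac{\alpha+2\eta}{1-\alpha-4\eta}\le\frac{22}{76}<\frac3{10},
\]
and the lemma gives $D'\ge2g\ge(\kappa_\alpha-4\eta)d$. Both conclusions contradict~\eqref{eq:D}.
\end{poc}

Fix $v$ as in Claim~\ref{cl:v}, and now let $F=G[U\cup\{v\}]$. Given $T\subseteq U\setminus\{v\}$ with $|T|\ge8D/\rho$, we verify~\eqref{eq:surplus} with $\mu=\rho^2$. Let $v\in X\subseteq V(F)\setminus T$, and put $\nu=|N_F(X)|=|N(X)\cap U|$.

If $|X|\le n/2$, then $\nu>D'$ by Claim~\ref{cl:v}. Applying~\eqref{eq:U} to $X\cap U$ gives
\[
|X|+D\le2\nu/\rho+1+D\le4\nu/\rho.
\]
If $|X|>n/2$, then $Y=V(F)\setminus N_F[X]$ is a subset of $U$ of size at most $n/2$, and $N(Y)\cap U\subseteq N_F(X)$. So~\eqref{eq:U} gives
\[
|T|\le|F|-|X|=|Y|+\nu\le4\nu/\rho,
\]
and in particular $\nu\ge2D\ge D'$. In both cases,
\[
\nu-D\ge\frac{\eta\nu}2\ge\frac{\eta\rho}8\min\{|X|+D,|F|-|X|\}\ge\rho^2\min\{|X|+D,|F|-|X|\}.
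\]
Since $2\rho^{-2}\log(n/D)+1\le\ell$, Lemma~\ref{lem:fan} provides the required fans. This proves Lemma~\ref{lem:degree}, and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:end}

For $1/5<\alpha<1$, Theorem~\ref{thm:main} and Proposition~\ref{prop:degree} leave a factor of $2$ in the degree constraint. We expect $1-\alpha$ to be the right coefficient in this range too; the restriction on $\alpha$ enters only through Lemma~\ref{lem:cuts}. The graph $H$ in Proposition~\ref{prop:degree} is not a clique, so for cliques and fixed $\alpha\le1/5$ we know only that the best coefficient lies between $1-\alpha$ and $1$.

For $C_4$-free graphs, Corollary~\ref{cor:free} gives a clique subdivision of order $\Omega(d/\sqrt{\log d})$, so it does not recover the linear bound of Liu and Montgomery~\cite{LM}. By Proposition~\ref{prop:space}, an argument using only $d(G)$ and $c_\alpha(G)$ for one fixed $\alpha$ cannot do so. It would be interesting to know whether the logarithm in Corollary~\ref{cor:free} can be removed for cliques, for every bipartite $F$.

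\end{document}
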